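\documentclass[prb,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Emergent single-orbital disorder and the condition for a bulk Fermi arc in Dirac-fermion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when weak quenched disorder replaces the Dirac point of a two-dimensional type-I cone by a bulk Fermi arc. We allow all ten covariances of a Gaussian random potential and go beyond the self-consistent Born approximation (SCBA). The one-loop renormalization group flow is shown to possess a monotonic quantity, the orbital polarization of the scattering. If this polarization is initially nonzero, it tends to one, and the disorder ends up acting on a single orbital. If it vanishes, the ensemble has a hidden time-reversal symmetry that fixes the ratio of the two damping rates exactly, at any disorder strength. Hence, at weak disorder, the Dirac point survives only when the cone is untilted and the ensemble is time-reversal invariant. For a cone with tilt $w$ and four uncorrelated types of disorder, the ratio of damping rates has only three limiting values: $0$, $(1+w)/(1-w)$, and $\infty$. On the surface where the SCBA predicts an intact Dirac point, the damping is maximally asymmetric if $w\neq0$. The result for generic disorder is derived with a small uniform broadening that keeps the running coupling weak. Its extension to zero broadening needs a continuity assumption, which we state.
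\end{abstract}

\maketitle

\section{Introduction}

Tilted Dirac cones occur in organic conductors and on the surfaces of topological crystalline insulators \cite{Goerbig08,Papaj}. The two states that meet at such a cone need not be related by symmetry, and can then have different lifetimes. The quasiparticle Hamiltonian becomes non-Hermitian, and the Dirac point splits into two exceptional points joined by a bulk Fermi arc \cite{Kozii,Shen}. Papaj, Isobe, and Fu showed that a random potential confined to one orbital has this effect \cite{Papaj}. Related structures arise in disordered three-dimensional semimetals \cite{Zyuzin,Moors}.

In a real sample several types of disorder coexist. Zhao, Wang, and Liu \cite{ZWL} studied a cone of tilt $w$ with two intraorbital potentials of strengths $\beta_\pm$ and two interorbital potentials of strengths $\beta_{x,y}$, all uncorrelated. Using the self-consistent Born approximation (SCBA), they concluded that the Dirac point survives if
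\begin{equation}
\beta_-(1+w)-\beta_+(1-w)=2w(\beta_x+\beta_y),
\label{old}
\end{equation}
and that an arc forms otherwise.

Later renormalization group (RG) studies treated other special cases. Yang, Wang, and Liu \cite{Yang} numerically integrated a five-coupling flow, starting from a single scalar or vector potential. They found that a generated coupling of projector form dominates at low energies. This is the closest precursor of Sec.~\ref{sec:generic}, and similar behavior was found in three dimensions \cite{Sikkenk}. Zhao and Wang \cite{ZW} combined a flow of four uncorrelated couplings with the SCBA. Lee and Lee \cite{Lee} followed a single random field with a running vertex, and questioned whether an arc can be inferred once the flow runs away. Correlated charge and spin disorder has also been renormalized in work on the anomalous Hall effect \cite{Keser}. To our knowledge, neither the general flow nor a condition for the arc beyond the SCBA has been obtained.

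Such a condition is needed because the SCBA is uncontrolled for Dirac fermions. The crossed diagrams that it omits carry the same powers of logarithms as the diagrams that it keeps \cite{NTW,Aleiner,Sbierski}.

In this paper we treat arbitrary Gaussian white-noise disorder and sum all leading logarithms. We find a quantity $\kappa\in[0,1]$ whose RG derivative is a sum of non-negative terms. For $\kappa>0$ we prove that the ten-dimensional one-loop flow converges to disorder acting on one orbital. The model of Ref.~\cite{Papaj} is thus the generic low-energy limit. For $\kappa=0$ we obtain the ratio of damping rates nonperturbatively. Together these results give a new condition for the arc, and show that Eq.~(\ref{old}) fails at weak disorder for every $w\neq0$.

Section~\ref{sec:model} sets up the model and its flow. Section~\ref{sec:effects} analyzes the two cases and applies them to the model of Ref.~\cite{ZWL}. The condition for the arc is given in Sec.~\ref{sec:arc}, and Sec.~\ref{sec:summary} discusses its scope. The appendices contain the derivation of the flow and the longer proofs.

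\section{Model and flow equations}
\label{sec:model}

We consider $H=H_0+U(\mathbf x)$ with
\begin{equation}
H_0=v_xp_x(\sigma_z+w)+v_yp_y\sigma_x,\qquad |w|<1 .
\end{equation}
The four real fields in $U=U_0+U_x\sigma_x+U_y\sigma_y+U_z\sigma_z$ are centered Gaussian white noises with an arbitrary $4\times4$ covariance. As in Ref.~\cite{ZWL}, the quasiparticle Hamiltonian is defined by the averaged Green's function at the Dirac energy,
\begin{equation}
\overline{(i\eta-H)^{-1}}=[i\eta-H_{\rm eff}(\mathbf p)]^{-1},\qquad H_{\rm eff}=H_0+\Sigma .
\end{equation}
Here $\eta>0$ is a small broadening, equal for both orbitals. Reference~\cite{ZWL} takes $\eta\to0^+$.

The ensemble is invariant under $U(\mathbf x)\to-U(-\mathbf x)$, and $H_0$ is odd in $\mathbf p$. The averaged Green's function therefore obeys $\bar G(z,\mathbf p)=-\bar G(-z,-\mathbf p)$. Combining this with $\bar G(z^*,\mathbf p)=\bar G(z,\mathbf p)^\dagger$ gives the exact relation
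\begin{equation}
H_{\rm eff}(-\mathbf p)=-H_{\rm eff}(\mathbf p)^\dagger .
\label{sym}
\end{equation}
In particular $H_{\rm eff}(0)=-i\Gamma$ with a Hermitian damping matrix $\Gamma$. We denote its eigenvalues by $\gamma_>\ge\gamma_<$ and define
\begin{equation}
\Pi=\frac{\gamma_>-\gamma_<}{\gamma_>+\gamma_<}.
\end{equation}
An arc replaces the Dirac point when $\Pi>0$ (Sec.~\ref{sec:arc}).

The tilt can be moved into the frequency term by a Lorentz boost, a device known from work on Landau levels and zero modes \cite{Lukose,Kawarabayashi}. Let
\begin{equation}
B={\rm diag}\big[(1+w)^{-1/2},(1-w)^{-1/2}\big]
\end{equation}
and $(\tau_0,\tau_1,\tau_2,\tau_3)=(1,\sigma_z,\sigma_x,\sigma_y)$. Then
\begin{equation}
B(i\eta-H)B=i\eta N-\bm\tau\cdot\mathbf q-V,
\end{equation}
where $\mathbf q=(v_xp_x,\,v_yp_y/\sqrt{1-w^2})$, $\bm\tau=(\tau_1,\tau_2)$, $N=B^2$, and $V=BUB=\sum_\mu V_\mu\tau_\mu$. Momenta are restricted to $|\mathbf q|<\Lambda$. The ten dimensionless couplings $g_{\mu\nu}$ are defined by
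\begin{equation}
\overline{V_\mu(\mathbf x)V_\nu(\mathbf x')}=\frac{2\pi v_xv_y}{\sqrt{1-w^2}}\,g_{\mu\nu}\,\delta(\mathbf x-\mathbf x').
\end{equation}
Angular brackets denote contraction with $g$, so that $\av{V_\mu V_\nu}=g_{\mu\nu}$.

With $m_{\up,\dn}=V_0\pm V_3$ and $\mathbf A=(V_1,V_2)$, we introduce
\begin{equation}
\begin{aligned}
P_{\up,\dn}&=\av{m_{\up,\dn}^2},& d&=\av{m_\up m_\dn},\\
\mathbf c_{\up,\dn}&=\av{m_{\up,\dn}\mathbf A},& r&=\av{\mathbf A^2}.
\end{aligned}
\end{equation}
The cutoff is lowered to $\Lambda e^{-\ell}$, and a dot denotes $d/d\ell$. The one-loop equations, derived in Appendix~\ref{app:RG}, are
\begin{align}
\dot P_\up&=(2d+4r)P_\up-2\mathbf c_\up^2,\label{fP}\\
\dot{\mathbf c}_\up&=r\mathbf c_\up+3P_\up\mathbf c_\dn,\label{fc}\\
\dot d&=2P_\up P_\dn+2\mathbf c_\up\cdot\mathbf c_\dn,\label{fd}\\
\dot r&=P_\up P_\dn-d^2+4\mathbf c_\up\cdot\mathbf c_\dn,\label{fr}\\
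\dot N&=\av{V\tilde NV},\qquad \tilde N=N_0-N_3\tau_3,\label{fN}
\end{align}
together with the equations obtained by $\up\leftrightarrow\dn$. Here $N=\sum_\mu N_\mu\tau_\mu$. The two remaining couplings, which describe the anisotropy of $\av{A_iA_j}$, do not feed back. The matrix $g$ stays positive semidefinite.

The flow stops at the scale $\ell_\eta$ defined by $\Lambda e^{-\ell_\eta}=\eta\tr N(\ell_\eta)$. If the couplings are still small there, then to leading logarithmic accuracy
\begin{equation}
\Gamma=\eta\,B^{-1}\big[N(\ell_\eta)-N(0)\big]B^{-1}.
\label{GammaN}
\end{equation}

We assume that $\sqrt{P_\up P_\dn}+d>0$ initially. This holds for every positive definite $g$, and for the model of Ref.~\cite{ZWL} whenever $\beta_++\beta_->0$. It excludes only certain singular covariances, such as a pure $\sigma_x$ or pure $\sigma_y$ potential.

\section{Disorder effects}
\label{sec:effects}

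\subsection{Growth of the orbital polarization}

The kinetic term is unchanged by a further transformation $X\to RXR$ with $R=e^{-\theta\tau_3/4}$. We choose $\theta$ at each scale so that the variances of $m_\up$ and $m_\dn$ become equal, and call this the balanced frame. Explicitly, we write
\begin{equation}
P_{\up,\dn}=ue^{\pm\theta},\qquad \mathbf c_{\up,\dn}=e^{\pm\theta/2}(\mathbf a\pm\mathbf b).
\label{bal}
\end{equation}
In this frame $\av{V_0V_3}=0$, $\av{V_0\mathbf A}=\mathbf a$, $\av{V_3\mathbf A}=\mathbf b$, $\av{V_0^2}=(u+d)/2$, and $\av{V_3^2}=(u-d)/2$. It follows that
\begin{equation}
\av{V^2}=S(1+\kappa\,\hat{\mathbf a}\cdot\bm\tau),\quad S=u+r,\quad \kappa=\frac{2|\mathbf a|}{S},
\label{V2}
\end{equation}
with $\hat{\mathbf a}=\mathbf a/|\mathbf a|$. Thus $S$ is the total strength of the scattering and $\kappa$ is its orbital polarization. Positivity of $\av{V^2}$ gives $\kappa\le1$. Equality holds exactly when there is a spinor $\xi$ with $V(\mathbf x)\xi=0$ everywhere, that is, when the disorder acts on a single orbital.

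Substituting Eq.~(\ref{bal}) into Eqs.~(\ref{fP})--(\ref{fr}) gives
\begin{align}
\dot u&=(2d+4r)u-2(\mathbf a^2+\mathbf b^2),\\
\dot\theta&=-4\,\mathbf a\cdot\mathbf b/u,\label{ftheta}\\
\dot{\mathbf a}&=(r+3u)\mathbf a+2(\mathbf a\cdot\mathbf b)\mathbf b/u,\label{fa}\\
\dot S&=2u^2+4ur+2\mathbf a^2-(u-d)^2-6\mathbf b^2.\label{fS}
\end{align}
By Eq.~(\ref{fa}), the surface $\kappa=0$ is invariant. For $\kappa>0$ we combine Eqs.~(\ref{fa}) and (\ref{fS}), using
\[
(r+3u)S-2u^2-4ur=\tfrac12S^2+\tfrac12(u-r)^2
\]
and $2\mathbf a^2=\kappa^2S^2/2$. The result is the central identity of this work:
\begin{align}
\frac{\dot\kappa}{\kappa}={}&\frac S2(1-\kappa^2)+\frac{2(\hat{\mathbf a}\cdot\mathbf b)^2}{u}\nonumber\\
&+\frac{\frac12(u-r)^2+(u-d)^2+6\mathbf b^2}{S}.
\label{mono}
\end{align}
Every term on the right is non-negative, so the polarization never decreases.

In terms of $s=\int_0^\ell S\,d\ell'$, the first term alone gives
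\begin{equation}
\frac{d}{ds}\left[e^{s}\,\frac{1-\kappa^2}{\kappa^2}\right]\le0,
\qquad 1-\kappa^2\le\frac{e^{-s}}{\kappa_0^2}.
\label{bound}
\end{equation}
Here and below, $\kappa_0$ and $S_0$ are the values at $\ell=0$.

\subsection{Generic disorder}
\label{sec:generic}

Let $\kappa_0>0$. Appendix~\ref{app:conv} proves the following statements about Eqs.~(\ref{fP})--(\ref{fN}). The notation $f\asymp h$ means that $f/h$ is bounded above and below by positive constants. These constants depend only on $w$ and on the initial ratios $g_{\mu\nu}/S_0$.

(i) The flow diverges at a finite scale $\ell_c\le1/(\kappa_0S_0)$. As $\ell\to\ell_c$, one has $s\to\infty$ and $S\asymp S_0e^{2s}$.

(ii) The balanced frame converges. In the limiting frame there is a fixed unit spinor $\xi$ such that
\begin{equation}
\av{|V\xi|^2}/S=O\big[(S_0/S)^{1/2}\big].
\label{dark}
\end{equation}

(iii) For $S\gg S_0$ the damping matrix (\ref{GammaN}) satisfies
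\begin{equation}
\gamma_>\asymp\eta\sqrt{\frac S{S_0}},\qquad
\frac{\gamma_<}{\gamma_>}=O\left(\sqrt{\frac{S_0}{S}}\,\ln\frac S{S_0}\right).
\label{ratio}
\end{equation}

These estimates involve only the ratio $S/S_0$. For weak bare disorder there is therefore a window
\begin{equation}
S_0\ll S(\ell_\eta)\ll1
\label{window}
\end{equation}
in which perturbation theory is valid and $\Pi$ is already close to one. In this window $\gamma_>$ greatly exceeds the added broadening.

Higher loops enter at relative order $S$. Every vertex that they generate begins and ends with a factor $V$. Their contributions to $\av{|V\xi|^2}$ and $\xi^\dagger N\xi$ are therefore bilinear in $V\xi$, and only correct the rate at which single-orbital disorder is approached.

The single-orbital form is in fact preserved nonperturbatively. Suppose that $U(\mathbf x)\zeta=0$ for a fixed spinor $\zeta$. Then the scattering matrix $\mathcal T=U+UGU$ annihilates $\zeta$, and so does $\Sigma=(1+\overline{\mathcal T}G_0)^{-1}\overline{\mathcal T}$. Hence $\gamma_<=0$ at any coupling and any $\eta$.

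This allows an extension to $\eta\to0^+$, by the argument commonly applied to runaway flows \cite{LBF}. Stop the RG at a fixed small $S=S_*$. By Eq.~(\ref{dark}), the effective theory tends to a single-orbital theory as $S_0\to0$. \emph{Assume} that at fixed $S_*$ the effective theory has a finite, nonzero zero-energy self-energy that is continuous in its couplings. Then $\Pi\to1$ at $\eta=0^+$ as well. We have not proved this assumption, and it is not used in the window (\ref{window}).

\subsection{Disorder with hidden time-reversal symmetry}

Now let $\kappa_0=0$. In the balanced frame $V_0$ is uncorrelated with $V_1$, $V_2$, and $V_3$. The distribution of $\bm\tau\cdot\mathbf q+V$ is then invariant under time reversal, which reverses $\mathbf q$ and all three Pauli matrices. The symmetry is hidden because $T=BR$, which connects this frame to the laboratory frame, is not unitary.

The frequency term $i\eta T^\dagger T$ breaks the symmetry. Appendix~\ref{app:TR} proves that its effect disappears as $\eta\to0^+$, in a periodic box of any size. The result is
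\begin{equation}
\Gamma=\gamma\,(TT^\dagger)^{-1},\qquad\gamma>0,
\label{exact}
\end{equation}
at any disorder strength. Only the scalar $\gamma$ depends on that strength and on the size of the box. Since $\det TT^\dagger=1/(1-w^2)$ and $\tr TT^\dagger=2\cosh(\theta/2)/(1-w^2)$, we obtain
\begin{equation}
\Pi^2=1-\frac{1-w^2}{\cosh^2(\theta/2)}.
\label{Piexact}
\end{equation}

\subsection{Four uncorrelated types of disorder}
\label{sec:four}

In the model of Ref.~\cite{ZWL}, independent fields with variances $\Delta_i$ multiply $(1\pm\sigma_z)/2$, $\sigma_x$, and $\sigma_y$. The couplings are $\beta_i=\Delta_i/(2\pi v_xv_y\sqrt{1-w^2})$. With $\tilde\beta_\pm=\beta_\pm(1\mp w)/(1\pm w)$, the nonzero entries of $g$ are
\begin{equation}
\begin{aligned}
g_{00}=g_{11}&=\tfrac14(\tilde\beta_++\tilde\beta_-),& g_{22}&=\beta_x,\\
g_{01}&=\tfrac14(\tilde\beta_+-\tilde\beta_-),& g_{33}&=\beta_y .
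\end{aligned}
\end{equation}
The flow generates a correlation between the two intraorbital potentials. It was discarded in Ref.~\cite{ZWL} and is kept here.

The conditions $\theta=0$, $\mathbf b=0$, $a_2=0$, and $N_3=0$ are preserved. We can therefore use the signed polarization $k=2a_1/S$, whose initial value is
\begin{equation}
k_0=\frac{\beta_+(1-w)^2-\beta_-(1+w)^2}{\beta_+(1-w)^2+\beta_-(1+w)^2+2(1-w^2)(\beta_x+\beta_y)}.
\label{k0}
\end{equation}
Equation~(\ref{fN}) becomes $dN/ds=N_0(1+k\sigma_z)$, so $N_0=e^s/(1-w^2)$. By Eq.~(\ref{GammaN}), the damping rates of the orbitals $\sigma_z=\pm1$ are
\begin{equation}
\Gamma_\pm=\frac{\eta}{1\mp w}\int_0^{s}e^{s'}\,[1\pm k(s')]\,ds',
\label{Gpm}
\end{equation}
and their difference is
\begin{equation}
\Gamma_+-\Gamma_-=\frac{2\eta}{1-w^2}\int_0^{s}e^{s'}\,[w+k(s')]\,ds'.
\label{diff}
\end{equation}

If $k$ is frozen at $k_0$, Eq.~(\ref{Gpm}) gives
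\begin{equation}
\frac{\Gamma_+}{\Gamma_-}=\frac{\beta_+(1-w)+(\beta_x+\beta_y)(1+w)}{\beta_-(1+w)+(\beta_x+\beta_y)(1-w)}.
\end{equation}
This is precisely the SCBA ratio of Ref.~\cite{ZWL}, and Eq.~(\ref{old}) is equivalent to $k_0=-w$. The SCBA thus amounts to neglecting the flow of the polarization.

According to Eq.~(\ref{mono}), however, $|k|$ increases strictly toward one whenever $0<|k_0|<1$. Take $0<w<1$; negative $w$ follows by exchanging the orbitals. Equation~(\ref{diff}) then gives three regimes.

(a) For $k_0\ge0$, one has $\Gamma_+>\Gamma_-$ at every $s>0$.

(b) For $k_0\le-w$, one has $\Gamma_->\Gamma_+$ at every $s>0$. This includes the whole surface (\ref{old}).

(c) For $-w<k_0<0$, the integrand changes sign once. The difference $\Gamma_+-\Gamma_-$ starts positive, vanishes at exactly one scale, and stays negative afterwards. The SCBA picks the wrong orbital as the more strongly damped one at low energies.

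Table~\ref{tab} lists the limiting ratios. As an example, take $w=1/2$ and $\beta_x=\beta_y=0$. The SCBA predicts equal rates at $\beta_+=3\beta_-$. We find instead that $\Gamma_+/\Gamma_-\to0$ for all $\beta_+<9\beta_-$.

\begin{table}[t]
\caption{The ratio $\Gamma_+/\Gamma_-$ for $0<w<1$. The last column is the limit $S/S_0\to\infty$. Its entry at $k_0=0$ is exact for any disorder strength, by Eq.~(\ref{exact}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & SCBA \cite{ZWL} & This work\\ \hline
$k_0>0$ & $>1$ & $\infty$\\
$k_0=0$ & $(1+w)/(1-w)$ & $(1+w)/(1-w)$\\
$-w<k_0<0$ & $>1$ & $0$\\
$k_0=-w$ & $1$ & $0$\\
$k_0<-w$ & $<1$ & $0$
\end{tabular}
\end{ruledtabular}
\end{table}

The asymmetry is not removed by dividing out the residues $Z_\pm=(1+\Gamma_\pm/\eta)^{-1}$. Continuing to a real energy $E>0$ shifts $\ell$ by $i\pi/2$, and gives the linewidths $\frac\pi2E\,d\ln Z_\pm^{-1}/d\ell$. Let $k_0>0$ and $y=(1-k)e^s$. In units of $\frac\pi2ES$, the width of the $+$ orbital tends to one, and that of the $-$ orbital is $y/(1+w+\int_0^sy\,ds')$. By Eq.~(\ref{bound}), $y$ has a finite limit. The second width therefore tends to zero, whether this limit is zero or positive. The case $k_0<0$ is analogous.

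\section{Fermi arc versus Dirac point}
\label{sec:arc}

Beyond the SCBA the self-energy depends on momentum, so the relation between $\Pi$ and the arc must be reexamined. Write $H_{\rm eff}=h_0+\sum_ih_i\sigma_i$ and $D=\sum_ih_i^2$. The eigenvalues are $h_0\pm\sqrt D$, and their real parts coincide where $D$ is real and non-positive. Equation~(\ref{sym}) implies
\begin{equation}
D(-\mathbf p)=D(\mathbf p)^*,\qquad D(0)=-\tfrac14(\gamma_>-\gamma_<)^2 .
\label{D}
\end{equation}

If $\Pi=0$, then $H_{\rm eff}(0)$ is a multiple of the identity, and the Dirac point is only broadened.

If $\Pi>0$, the origin lies on a connected set of degenerate real parts that reaches two points $\pm\mathbf p_*\ne0$ with $D=0$ (Appendix~\ref{app:arc}). This set is the bulk Fermi arc. The points $\pm\mathbf p_*$ are exceptional points unless all $h_i$ vanish there accidentally, and in fine-tuned cases the arc can widen into a disc. The proof needs only that $\Sigma$ is continuous in $\mathbf p$ and small compared with $H_0$ at large momenta.

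We can now state the main result. Fix $w$ and the ratios of the ten covariances, and take the weak-disorder, low-energy limit described in Sec.~\ref{sec:effects}. Then
\begin{equation}
\Pi\to
\begin{cases}
1,&\kappa_0>0,\\[4pt]
\sqrt{1-\dfrac{1-w^2}{\cosh^2(\theta/2)}},&\kappa_0=0 .
\end{cases}
\label{main}
\end{equation}
This vanishes only if $\kappa_0=\theta=w=0$. \emph{A bulk Fermi arc therefore emerges unless}
\begin{equation}
w=0\quad\text{and}\quad\overline{U_0U_x}=\overline{U_0U_y}=\overline{U_0U_z}=0 .
\label{cond}
\end{equation}
Equation~(\ref{cond}) says that the ensemble is invariant under ordinary time reversal. For a tilted cone, no fixed choice of the disorder ratios preserves the Dirac point in this limit.

For the model of Sec.~\ref{sec:four}, the dividing surface is $k_0=0$, or
\begin{equation}
\beta_+(1-w)^2=\beta_-(1+w)^2 .
\label{new}
\end{equation}
Unlike Eq.~(\ref{old}), it does not involve the interorbital disorder. On its two sides the damping is concentrated on opposite orbitals, and on the surface itself $\Pi=|w|$.

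At a finite scale the two rates can still be equal, as in regime (c), but only close to the surface (\ref{new}). For $w>0$, setting Eq.~(\ref{diff}) to zero requires $k_0<0$ and
\[
(1-w)(e^s-1)=\int_0^se^{s'}(1-|k|)\,ds'.
\]
Equation~(\ref{bound}) bounds the integral by $s/k_0^2$, so
\begin{equation}
k_0^2\le\frac{s}{(1-w)(e^s-1)}.
\end{equation}
Since $e^s\ge(S/S_0)^{4/9}$ (Appendix~\ref{app:conv}), the right side vanishes as $S/S_0\to\infty$. The locus of equal rates thus coincides with Eq.~(\ref{old}) only at the start of the flow. At low energies it approaches Eq.~(\ref{new}).

\section{Summary and discussion}
\label{sec:summary}

We have analyzed a two-dimensional type-I Dirac cone with the most general Gaussian white-noise disorder. The identity (\ref{mono}) shows that any initial orbital polarization of the scattering grows until only one orbital is disordered. The remaining ensembles have a hidden time-reversal symmetry, and their damping matrix is known up to a scalar factor. This yields the condition (\ref{cond}) for the survival of the Dirac point. The numerical observation of Ref.~\cite{Yang} is a special case, since a scalar potential on a tilted cone has $\kappa_0=2|w|/(1+w^2)>0$.

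The results have different levels of rigor. Equation~(\ref{exact}) is nonperturbative, with $\eta\to0^+$ taken before the thermodynamic limit. Statements (i)--(iii) are proved for the one-loop equations, which are controlled in the window (\ref{window}). The first line of Eq.~(\ref{main}) at strictly zero broadening also relies on the continuity assumption of Sec.~\ref{sec:generic}. All statements concern the averaged one-particle Green's function. They are independent of whether the eigenstates eventually localize, the issue raised in Ref.~\cite{Lee}.

The approach to $\Pi=1$ is algebraic in $S_0$, whereas the damping scale is exponentially small in $1/S_0$. At moderate disorder one should therefore expect a partial polarization, which Eq.~(\ref{Gpm}) describes. A numerical test could measure $\Gamma_+-\Gamma_-$ on the surface (\ref{old}), where the SCBA gives zero and we predict the sign of $-w$. We have not included intervalley scattering, band curvature, or the Coulomb interaction. Whether a monotonic polarization exists in their presence remains open.

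\appendix

\section{Derivation of the RG equations}
\label{app:RG}

In the momentum shell the propagator is $G_0=-\bm\tau\cdot\mathbf q/q^2$, up to terms of order $\eta N$. With our normalization of $g$, each loop gives
\begin{equation}
\int_{\rm shell}\frac{d^2q}{2\pi}\,G_0\otimes G_0=\frac{d\ell}{2}\sum_{i=1,2}\tau_i\otimes\tau_i .
\end{equation}
We use the eigenbasis of $\tau_3$ and regard $A=V_1+iV_2$ and $c_{\up,\dn}=\av{m_{\up,\dn}A}$ as complex numbers. Then
\begin{equation}
V=\begin{pmatrix}m_\up&A^*\\A&m_\dn\end{pmatrix}.
\end{equation}
The last two couplings form the complex number $j=\av{A^2}$.

\subsection{Self-energy and vertex corrections}

An insertion $X$ dressed by one disorder line changes at the rate $\av{V\tilde XV}$. Here $\tilde X=\frac12\sum_i\tau_iX\tau_i={\rm diag}(X_\dn,X_\up)$, and $X_{\up,\dn}$ are the diagonal entries of $X$. Denoting the lower off-diagonal entry by $X_A$, we have
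\begin{equation}
\dot X_\up=rX_\up+P_\up X_\dn,\qquad\dot X_A=c_\up X_\dn+c_\dn X_\up ,
\label{vertex}
\end{equation}
and the same with $\up\leftrightarrow\dn$. The choice $X=N$ is the self-energy diagram and gives Eq.~(\ref{fN}). The kinetic term is not renormalized, because this diagram does not depend on the external momentum.

Applying Eq.~(\ref{vertex}) to both ends of a disorder line gives the vertex contributions
\begin{equation}
\begin{aligned}
\dot P_\up&\ni2(r+d)P_\up,&\dot d&\ni2rd+2P_\up P_\dn,\\
\dot c_\up&\ni(r+d)c_\up+2P_\up c_\dn,&\dot r&\ni4\,{\rm Re}\,c_\up c_\dn^*,\\
\tfrac{d}{d\ell}j&\ni4c_\up c_\dn .
\end{aligned}
\label{vc}
\end{equation}

\subsection{Ladder and crossed diagrams}

Let $V'$ be an independent copy of $V$. The ladder diagram contains $G_0(\mathbf q)\otimes G_0(-\mathbf q)$, and the crossed diagram contains $G_0(\mathbf q)\otimes G_0(\mathbf q)$. Together they change $\av{V\otimes V}$ at the rate
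\begin{align}
&\tfrac12\sum_i\av{V\tau_iV'\otimes(V'\tau_iV-V\tau_iV')}\nonumber\\
&\quad=\tfrac14\sum_i\av{W_i\otimes W_i}=\tfrac12\av{K\otimes K^\dagger+K^\dagger\otimes K}.
\label{box}
\end{align}
Here $W_i=i(V\tau_iV'-V'\tau_iV)$ is Hermitian. The matrix $K=V\tau^+V'-V'\tau^+V$, with $\tau^+=(\tau_1+i\tau_2)/2$, is
\begin{equation}
K=\begin{pmatrix}m_\up A'-m_\up'A&m_\up m_\dn'-m_\up'm_\dn\\0&m_\dn'A-m_\dn A'\end{pmatrix}.
\end{equation}
The components of Eq.~(\ref{box}) are
\begin{equation}
\begin{aligned}
\dot P_\up&\ni\av{|K_{11}|^2}=2(rP_\up-|c_\up|^2),\\
\dot d&\ni{\rm Re}\av{K_{11}K_{22}^*}=2({\rm Re}\,c_\up c_\dn^*-rd),\\
\dot c_\up&\ni\tfrac12\av{K_{11}K_{12}}=P_\up c_\dn-d\,c_\up,\\
\dot r&\ni\tfrac12\av{K_{12}^2}=P_\up P_\dn-d^2,
\end{aligned}
\label{bc}
\end{equation}
with no contribution to $j$. The sum of Eqs.~(\ref{vc}) and (\ref{bc}) gives Eqs.~(\ref{fP})--(\ref{fr}).

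The flow has the form $\dot g=Mg+gM^T+Y$. By Eq.~(\ref{box}), $Y$ is a covariance matrix whenever $g$ is. If $g\ge0$ and $g\chi=0$, then $\chi^T\dot g\chi=\chi^TY\chi\ge0$. The flow therefore cannot leave the cone $g\ge0$.

\subsection{Comparison with known limits}

For diagonal $g$ we recover the standard untilted equations \cite{Ludwig,Schuessler}:
\begin{equation}
\begin{aligned}
\dot g_{00}&=2g_{00}(g_{00}+g_{33}+r)+2g_{33}r,\\
\dot g_{33}&=-2g_{33}(g_{00}+g_{33}-r)+2g_{00}r,\\
\dot r&=4g_{00}g_{33}.
\end{aligned}
\end{equation}
For a single random field with vertex $\alpha_0+\alpha_1\tau_1$ we obtain $\dot\alpha_0=\alpha_0(\alpha_0^2+\alpha_1^2)$ and $\dot\alpha_1=2\alpha_0^2\alpha_1$. These are Eqs.~(16) and (17) of Ref.~\cite{Lee}, with $\alpha_{0,1}=\gamma_{0,1}-w\gamma_{1,0}$ in the notation used there. At $\ell=0$, our equations for $g_{22}$ and $g_{33}$ agree with those for $\beta_x$ and $\beta_y$ in Ref.~\cite{ZWL}.

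\section{Proof of convergence to single-orbital disorder}
\label{app:conv}

\subsection{Disorder couplings}

Let $\varepsilon=1-\kappa$, and let a prime denote $d/ds$. In the balanced frame,
\begin{equation}
S\varepsilon=\av{V_3^2}+\av{|\mathbf A-\hat{\mathbf a}V_0|^2}.
\end{equation}
Since $\av{V_0V_3}=0$, we can write $\mathbf b=\av{V_3(\mathbf A-\hat{\mathbf a}V_0)}$. The Cauchy--Schwarz inequality then gives
\begin{equation}
u-d\le2S\varepsilon,\qquad|\mathbf b|\le S\varepsilon/2,\qquad\mathbf a^2\le ur .
\label{CS}
\end{equation}
The last inequality implies
\begin{equation}
u\ge\kappa^2S/4,\qquad(u-r)^2\le S^2(1-\kappa^2).
\label{CS2}
\end{equation}
From Eq.~(\ref{bound}) we also have $\varepsilon\le\kappa_0^{-2}e^{-s}$.

Equation~(\ref{fa}) gives $d|\mathbf a|/d\ell\ge S|\mathbf a|\ge2\mathbf a^2$. The solution therefore ends at some $\ell_c\le1/(\kappa_0S_0)$.

Equations~(\ref{fS}) and (\ref{CS}) give
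\[
\dot S\le2u^2+6ur=\tfrac94S^2-\tfrac14(u-3r)^2,
\]
and hence $S\le S_0e^{9s/4}$. Equations~(\ref{ftheta}), (\ref{fa}), (\ref{CS}), and (\ref{CS2}) give
\begin{equation}
|\theta'|\le4\varepsilon/\kappa,\qquad|\hat{\mathbf a}'|\le2\varepsilon^2/\kappa^2 .
\label{frame}
\end{equation}
On any bounded interval of $s$, all couplings thus stay bounded and $u$ stays away from zero. The solution can end only when $s\to\infty$.

Next we rewrite Eq.~(\ref{fS}) as
\begin{equation}
\dot S=2S^2+2(\mathbf a^2-r^2)-(u-d)^2-6\mathbf b^2 .
\end{equation}
We have $|\mathbf a|=\frac S2(1-\varepsilon)$ and, by Eq.~(\ref{CS2}), $r=\frac S2[1+O(\varepsilon^{1/2})]$. It follows that $(\ln S)'=2+O(e^{-s/2})$. The error is integrable, so $S\asymp S_0e^{2s}$. This proves (i).

By Eq.~(\ref{frame}), $\theta$ and $\hat{\mathbf a}$ converge, with errors $O(e^{-s})$. In the running frame, Eq.~(\ref{V2}) gives $\av{|V\xi|^2}=S\varepsilon$ for the unit spinor with $\hat{\mathbf a}\cdot\bm\tau\,\xi=-\xi$. Replacing the frame and $\xi$ by their limits changes $\av{|V\xi|^2}^{1/2}$ by $O(S^{1/2}e^{-s})$. Hence $\av{|V\xi|^2}=O(Se^{-s})$ in the limiting frame, which proves (ii).

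\subsection{Damping matrix}

Write the diagonal entries of $N$ in the running balanced frame as $ne^{\pm\delta}$. Equation~(\ref{vertex}) gives
\begin{equation}
\begin{aligned}
(\ln n)'&=1+\frac uS(\cosh2\delta-1),\\
\delta'&=-\frac uS\sinh2\delta-\frac{\theta'}2 .
\end{aligned}
\end{equation}
Since $u/S\ge\kappa_0^2/4$ and $\theta'=O(e^{-s})$, the variable $\delta$ decays exponentially. Therefore $n\asymp e^s$, and both eigenvalues of $\tilde N$ are $\asymp e^s$.

Equation~(\ref{fN}) keeps its form under a constant $R$, so we may use it in the limiting frame. There it gives $N'\ge0$ and
\begin{equation}
\tr N'\asymp e^s,\qquad\xi^\dagger N'\xi\le\|\tilde N\|\,\frac{\av{|V\xi|^2}}{S}=O(1).
\end{equation}
The positive semidefinite matrix $N(s)-N(0)$ thus has trace $\asymp e^s-1$, and its smaller eigenvalue is $O(s)$. Returning to the laboratory frame is a fixed invertible congruence, which changes each eigenvalue by a bounded factor. Together with (i), this proves (iii).

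Although $N/\tr N$ becomes singular, the remaining loop over $|\mathbf q|\lesssim\eta\tr N$ is not enhanced. In the singular limit the denominator of the propagator is $q^2-2i\eta(N_1q_1+N_2q_2)$, whose inverse is absolutely integrable at $\mathbf q=0$.

\section{Exact damping matrix at $\kappa=0$}
\label{app:TR}

In a periodic box with the momentum cutoff, $h=\bm\tau\cdot\mathbf q+V$ is a finite Hermitian matrix. We work in the balanced frame. For a constant $2\times2$ matrix $Z$ with ${\rm Im}\,Z>0$, define $F(Z)=\overline{(Z-h)^{-1}}$. The laboratory Green's function is
\begin{equation}
\bar G(i\eta)=T\,F(i\eta T^\dagger T)\,T^\dagger .
\label{lab}
\end{equation}

We first show that $F$ has a unique limit at $Z=0$, by a contour shift of the kind used in Ref.~\cite{ET}. Let $t$ be the spatial mean of $V_0$. It has a Gaussian density $\rho$ of positive variance, because $u+d>0$. It is independent of all other random variables, because $\kappa=0$. It enters $h$ as $t$ times the identity. Hence
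\begin{equation}
F(Z)=\int dt\,\rho(t)f(Z-t),
\end{equation}
where $f$ is the resolvent averaged over the other variables. This function is analytic for ${\rm Im}\,Z>0$ and is bounded by $\|({\rm Im}\,Z)^{-1}\|$. Shifting the contour by any $\lambda>0$ gives
\begin{equation}
F(Z)=\int dt\,\rho(t-i\lambda)f(Z-t+i\lambda).
\end{equation}
The right side is continuous at $Z=0$. Consequently $F(i\eta T^\dagger T)$ and $F(i\eta)$ have the same limit as $\eta\to0^+$.

Let $F_0=f_0+\sum_{i=1}^3f_i\tau_i$ be the $\mathbf p=0$ block of $F(i\eta)$. Invariance of the ensemble under time reversal $\Theta$ gives $\Theta F_0\Theta^{-1}=F_0^\dagger$. Since $\Theta\tau_i\Theta^{-1}=-\tau_i$, all three $f_i$ vanish. The symmetry behind Eq.~(\ref{sym}) makes $f_0$ purely imaginary.

In the limit, $-{\rm Im}f_0/\pi$ is the convolution of $\rho$ with a probability measure, evaluated at zero energy. It is therefore finite and strictly positive, so $F_0=-i/\gamma$ with $\gamma>0$. Inserting this into Eq.~(\ref{lab}) and using $\bar G(i0^+,\mathbf p=0)^{-1}=i\Gamma$ gives Eq.~(\ref{exact}).

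\section{Existence of the arc}
\label{app:arc}

Let $D$ be continuous on a disc $|\mathbf q|\le Q$, with ${\rm Re}\,D>0$ on its boundary. The latter holds when $\|\Sigma\|$ is small there compared with the clean band splitting. Let $\mathcal F$ be the set of points of the disc where $D\in(-\infty,0]$. It is compact and lies in the interior. By Eq.~(\ref{D}) it is symmetric under $\mathbf p\to-\mathbf p$. For $\Pi>0$ it contains the origin, where $D<0$. Let $\mathcal C$ be the connected component of $\mathcal F$ containing the origin.

Suppose that $D$ has no zero on $\mathcal C$. In a compact metric space, a component can be separated from any disjoint closed set by a set that is both open and closed. There is thus an open and closed subset $\mathcal F_1$ of $\mathcal F$ that contains $\mathcal C$ and on which $D<0$. Replacing $\mathcal F_1$ by $\mathcal F_1\cap(-\mathcal F_1)$ makes it symmetric.

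Let $\Omega$ be the set of points within a small distance of $\mathcal F_1$. If the distance is small enough, $\partial\Omega$ lies in the disc, is disjoint from $\mathcal F$, and has ${\rm Re}\,D<0$. We now use the Borsuk--Ulam theorem \cite{Deimling}: if $\Omega\subset\mathbb R^2$ is bounded, open, symmetric, and contains the origin, then every continuous odd real function on $\partial\Omega$ has a zero. The function ${\rm Im}\,D$ is odd, so it vanishes at some point of $\partial\Omega$. At that point $D<0$, so the point belongs to $\mathcal F$. This is a contradiction.

Hence $\mathcal C$ contains a zero $\mathbf p_*\neq0$ of $D$. Since $\mathcal C$ is symmetric, it also contains $-\mathbf p_*$.

\end{document}
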